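# A (3/2 + ε)-Approximation for Steiner Connectivity Augmentation for Every k

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Steiner Connectivity Augmentation Problem ($k$-SCAP), one buys links of minimum cost to raise the edge-connectivity between given terminals from $k$ to $k+1$. Hathcock and Zlatin obtained ratio $1+\ln 2+\varepsilon$ for $k=2$ through the Steiner Ring Augmentation Problem (SRAP). For $k\ge 3$ the best known ratio was 2. We give a deterministic $(3/2+\varepsilon)$-approximation for every $k$, where $k$ is part of the input.

## 1. Introduction

An instance of $k$-SCAP consists of an undirected multigraph $H=(V,E)$, terminals $R\subseteq V$ that are pairwise $k$-edge-connected in $H$, and a set $L$ of links with costs $c\ge 0$. The goal is a cheapest $S\subseteq L$ such that the terminals are pairwise $(k+1)$-edge-connected in $H+S$. SRAP is the special case where $k=2$ and $H$ is a cycle together with isolated vertices. The case $R=V$ is the Weighted Connectivity Augmentation Problem (WCAP).

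**Theorem 1.** For every fixed $\varepsilon>0$ there is a deterministic polynomial-time $(3/2+\varepsilon)$-approximation algorithm for $k$-SCAP, where $k\ge1$ is part of the input. In particular, there is one for SRAP.

| Problem | Best previous ratio | Theorem 1 |
|---|---|---|
| SRAP and 2-SCAP | $1+\ln2+\varepsilon\approx1.694$, Hathcock and Zlatin [HZ] | $3/2+\varepsilon$ |
| $k$-SCAP, $k\ge3$ | $2$, Jain [J] | $3/2+\varepsilon$ |

Both improvements were left open in [HZ]. The ratio $3/2+\varepsilon$ was known for WCAP [TZ2], for $k=1$ [RZZ], and when all non-terminals are isolated in $H$ [HZ]. For weighted tree augmentation ($k=1$, $R=V$), a randomized ratio below 1.49 is known [CDKS]. We do not improve these special cases. A ratio below $3/2$ in Theorem 1 would improve the best known ratio for WCAP.

**Approach.** For $k\ge3$ the cuts to be covered have no cactus representation; only their restrictions to $R$ do. We overcome this with three new ingredients.

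1. Any solution contains one augmenting link set per terminal, for a suitable order of the terminals, with every link used at most twice (Section 3). This makes local search possible (Section 4).
2. An analogue of the Borchers–Du theorem [BD] holds for Steiner minimum cuts. At a small loss, a solution can be assembled from a polynomial list of link sets, with all cuts that contain the same terminals covered by a single set (Section 5).
3. These link sets can be represented by point sets on a line (Section 6).

The local search potential comes from Traub and Zenklusen [TZ1]. Section 7 adapts their festoon decomposition and dynamic program [TZ2], which [HZ] extended to hyperlinks. We prove the version we need. Apart from standard flow theory, the only result used without proof is Theorem 3.

## 2. Preliminaries

We assume that $L$ is feasible and that costs are integers. We keep only the cheapest of any parallel links and regard a link as a two-element set. The optimum cost is $\mathrm{OPT}$.

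Fix a root $r\in R$, and let $T=R\setminus\{r\}$ and $n=|T|$. A **cut** always means a set $C\subseteq V\setminus\{r\}$ that meets $T$ and is left by exactly $k$ edges of $H$. We assume that a cut exists.

A set $C$ **splits** a set $Y$ if $Y\cap C\neq\emptyset$ and $Y\not\subseteq C$. A link set **covers** $C$ if $C$ splits one of its links. By Menger's theorem, a link set is feasible if and only if it covers all cuts. Two sets **overlap** if they intersect and neither contains the other.

Every set separating two terminals is left by at least $k$ edges. Submodularity and posimodularity of the cut function therefore give, for cuts $C,C'$:

- **(U1)** If $C\cap C'$ contains a terminal, then $C\cap C'$ and $C\cup C'$ are cuts.
- **(U2)** If $C\setminus C'$ and $C'\setminus C$ both contain terminals, then both are cuts.

The **trace** of a cut $C$ is $C\cap R$. By (U1), each trace $B$ has a smallest cut $B^-$ and a largest cut $B^+$. For traces $B,B'$:

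- **(T1)** If $B\subseteq B'$, then $B^-\subseteq B'^-$ and $B^+\subseteq B'^+$. This follows from (U1).
- **(T2)** If $B\cap B'=\emptyset$, then $B^-\cap B'^+=\emptyset$. Indeed, $B^-\setminus B'^+$ is a cut with trace $B$.

A link set **covers the trace** $B$ if it covers all cuts with trace $B$.

**Fact 2.** Let $X,X'\subseteq V$ with $X\cap T\ne\emptyset$ and $r\in X'$, and let $L'\subseteq L$. In polynomial time one can find the smallest and largest cuts $C$ with $X\subseteq C\subseteq V\setminus X'$, and a cheapest subset of $L'$ covering all such cuts, whenever these objects exist.

*Proof.* Such cuts exist only if $X\cap X'=\emptyset$ and the maximum $X$–$X'$ flow has value $k$. In that case they are the minimum $X$–$X'$ cuts. A link set covers them all exactly when it creates an augmenting path. So compute a shortest path in the residual graph, with residual arcs free and links usable in both directions. ∎

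A cactus is a connected multigraph in which each edge lies on exactly one cycle. Cycles of length two are allowed.

**Theorem 3 (Dinitz and Vainshtein [DV]; see [BP] for a full exposition).** One can compute in polynomial time a cactus and a map from $R$ to its nodes with the following property. The bipartitions $\{B,R\setminus B\}$, for $B$ a trace, are exactly the bipartitions of $R$ obtained by deleting two edges of one cycle.

This is the *skeleton* of the component of $H$ containing $R$, with its tree edges doubled.

Root the cactus at the node of $r$. For a node $z$, let $N_z$ be the set of terminals mapped to $z$ or to nodes that $z$ separates from the root. For the root node, $N_z=R$.

Consider a cycle with nodes $z,z_1,\dots,z_m$ in cyclic order, where $z$ is closest to the root. We call $N_{z_1}\cup\dots\cup N_{z_m}$ a **block at $z$**. The traces are exactly the sets $N_{z_i}\cup\dots\cup N_{z_j}$, $i\le j$, over all cycles. No trace overlaps a block or a set $N_z$.

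Number the terminals in depth-first order, so that $r=0$, $T=\{1,\dots,n\}$, and for each cycle the sets $N_{z_1},\dots,N_{z_m}$ are consecutive intervals in this order. Then every trace is an interval of $T$.

## 3. Using every link at most twice

**Lemma 4.** Let $A\subseteq T$ and $\tau\in R\setminus A$. Let $\mathcal G$ be the family of cuts that meet $A$ and avoid $\tau$, and suppose $Z\subseteq L$ covers $\mathcal G$. Then there are an order of $A$ and sets $P_t\subseteq Z$, for $t\in A$, such that:

- $P_t$ covers every $C\in\mathcal G$ whose first element of $A$ is $t$;
- every link lies in at most two sets $P_t$.

*Proof.* The family $\mathcal G$ satisfies (U1) and (U2) with $A$ as the terminal set. For $t\in A$ and nonempty $U\subseteq V$, let $[U]_t$ be the smallest member of $\mathcal G\cup\{V\}$ containing $U\cup\{t\}$. By (U1), $[U]_t=\bigcup_{u\in U}[u]_t$. Write $\|W\|=|W\cap(A\cup\{r\})|$.

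A *$t$-step* from $u$ to $v$ is either a link $uv\in Z$ or a *free step*, which is allowed when $v\in[u]_t$. A *$t$-route* is a sequence of $t$-steps through distinct vertices $t=u_0,\dots,u_p$, where $p\ge0$. We use the following observation.

**(R)** For $P\subseteq Z$, the vertices reachable from $t$ by free $t$-steps and links of $P$ form the smallest member of $\mathcal G\cup\{V\}$ that contains $t$ and is not covered by $P$.

Indeed, the reachable set is a union of sets $[u]_t$ and is not covered by $P$. Any uncovered member containing $t$ is closed under both kinds of step. For $P=Z$, the reachable set is therefore $V$.

For a $t$-route, put $W_i=[\{u_0,\dots,u_i\}]_t$. Its *profile* is $(\|W_p\|,\dots,\|W_0\|)$. Profiles are compared lexicographically, and a proper prefix counts as smaller.

**Ears.** Start with $D=\{r\}$ and all of $A$ unprocessed. Repeat the following until all of $A$ is processed. Consider the routes of unprocessed terminals whose last vertex, and no other vertex, lies in $D$. They exist by (R). Choose one of smallest profile, say a $t$-route. Call it the *ear* of $t$, mark $t$ processed, and add its vertices to $D$.

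The steps of all ears form a tree, so no link occurs twice. With $D$ as it was when an ear was chosen, we have:

**(E)** If $j\le p-2$, then $W_j$ is disjoint from $D\cup\{u_{j+2},\dots,u_p\}$.

Otherwise a free step leads from some $u_{j'}$, $j'\le j$, to one of these vertices. This shortcut gives a shorter route whose profile is entrywise no larger, a contradiction.

Call an ear *initial* if its set $W_p$ contains $r$ or a terminal processed earlier. A non-initial ear ends at a non-final vertex of a unique earlier ear.

**The order.** To *tour* the ear $u_0,\dots,u_p$ of $t$:

1. Walk from $u_p$ back to $u_0$, and list $t$.
2. For $i=0,\dots,p-1$, recursively tour all non-initial ears ending at $u_i$, and then walk forward to $u_{i+1}$. If the ear is initial, omit the last step, to $u_p$.

Tour the initial ears in order of creation. This lists every element of $A$ once and defines our order. If the ear of $t$ is initial, let $P_t$ consist of its links. Otherwise let $P_t$ consist of the links traversed between the previous listing and the listing of $t$. Every link lies in at most two sets $P_t$.

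**Coverage.** Suppose $P_t$ fails to cover some $C\in\mathcal G$ whose first element of $A$ is $t$. Take $C$ smallest. By (R), $C$ contains the ear of $t$, and each vertex of $C$ is reachable by a $t$-route inside $C$.

If the ear of $t$ is initial, then $C$ contains $r$ or a terminal processed before $t$. Such a terminal is listed during the tour of an earlier initial ear. Both cases are impossible.

So the ear is not initial. The walk from the previously listed terminal to the last vertex of this ear starts outside $C$ and ends inside $C$. It consists of forward steps on ears of terminals already listed. Hence some step $u_{j-1}\to u_j$ of the ear of some $s\notin C$ enters $C$. This step is free, because $P_t$ does not cover $C$.

From now on, $u_i$, $W_i$, $p$ and $D$ refer to the ear of $s$ and the moment it was chosen. Put $W=W_{j-1}=W_j$. We make three observations.

- *$C\cap A\subseteq W\setminus\{s\}$.* Otherwise $W\ne V$, and (U2) gives $W\setminus C\in\mathcal G$. This set contains $s$ and $u_{j-1}$ but not $u_j$, although the step is free. Consequently $t\in W$ and $\|C\|<\|W\|$.
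- *$t$ was unprocessed at that moment.* If $j<p$, this follows from (E). If $j=p$, the ear of $s$ is not initial, because its last step was walked forward. So $W=W_p$ contains no processed terminal.
- *For $i>j$, a free $s$-step $u_{i-1}\to u_i$ is also a free $t$-step.* By (U1), $[u_{i-1}]_t\cup W\in\mathcal G\cup\{V\}$. This set contains $s$ and $u_{i-1}$, hence $u_i$. By (E), $u_i\notin W$.

Follow a $t$-route inside $C$ towards $u_j$ until it first meets $D\cup\{u_j,\dots,u_{p-1}\}$. If it meets $D$, stop. The first profile entry is then at most $\|C\|<\|W_p\|$.

Otherwise it meets some $u_i$ with $j\le i<p$, and we continue along $u_{i+1},\dots,u_p$. For $l>i$, the profile entry at $u_l$ is at most $\|C\cup W_l\|=\|W_l\|$, by (U1). The entry at $u_i$ is at most $\|C\|<\|W_i\|$.

In both cases we have an eligible route with smaller profile than the ear of $s$, a contradiction. ∎

## 4. The local search

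An **order** now means a linear order $\pi$ of $R$ that starts with $r$. It is unrelated to the numbering of the terminals. Let $\mathcal F_t^\pi$ be the family of cuts whose first terminal is $t$. (Grouping cuts in this way is familiar from [HO].) For feasible $S$, define

$$\Psi(S)=\min\Big\{\sum_{t\in T}c(P_t):\ \pi\text{ is an order and each }P_t\subseteq S\text{ covers }\mathcal F^\pi_t\Big\}.$$

Lemma 4 with $A=T$ and $\tau=r$ gives $\Psi(S)\le2c(S)$.

A minimizer can be computed in polynomial time. For an interval $I\subseteq T$ and $t\in I$, let $d(t,I)$ be the least cost of a subset of $S$ covering all cuts with $t\in C\cap R\subseteq I$. Fact 2 computes it. Put $\psi(\emptyset)=0$ and

$$\psi([i,j])=\min_{i\le t\le j}\big(d(t,[i,j])+\psi([i,t-1])+\psi([t+1,j])\big).$$

Here $t$ represents the first terminal of $[i,j]$. A trace in $[i,j]$ that avoids $t$ lies on one side of $t$, and the two sides can be ordered independently. Hence $\Psi(S)=\psi(T)$.

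A **move** for $\pi$ is a triple $(\tau,A,Z)$ such that $\tau\in R$ precedes every element of $A\subseteq T$, and $Z\subseteq L$ covers all cuts that meet $A$ and avoid $\tau$. Sections 5–7 prove the following.

**Proposition 5.** Fix an integer $q\ge2$. Given an order $\pi$ and weights $w:T\to\mathbb Z_{\ge0}$, one can find in polynomial time a move with

$$w(A)-3c(Z)\ \ge\ \frac1n\Big[\big(1-\tfrac1q\big)w(T)-3\big(1+\tfrac4q\big)\mathrm{OPT}\Big].$$

*Proof of Theorem 1.* Start with $S=L$ and repeat the following steps.

1. Compute $\pi$ and $(P_t)$ attaining $\Psi(S)$. Replace $S$ by $\bigcup_tP_t$.
2. Let $P_t^\circ$ be the set of links of $P_t$ that lie in no other $P_s$. Put $w(t)=c(P_t)+c(P_t^\circ)$.
3. Find a move by Proposition 5. If $w(A)-3c(Z)\le c(S)/(qn)$, return $S$.
4. Replace $S$ by $S'=Z\cup\bigcup_{t\notin A}P_t$.

We use the potential $\Phi(S)=c(S)+\Psi(S)\le3c(S)$. Step 1 does not increase it.

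To analyze step 4, apply Lemma 4 to $(\tau,A,Z)$. Form $\pi'$ from $\pi$ by moving $A$ directly behind $\tau$, in the order given by the lemma. For $t\in A$, the set supplied by the lemma covers $\mathcal F^{\pi'}_t$. Each $t\notin A$ keeps all its predecessors, so $P_t$ covers $\mathcal F_t^{\pi'}\subseteq\mathcal F_t^\pi$. Thus $S'$ is feasible, and

$$\Psi(S')\le\Psi(S)+2c(Z)-\sum_{t\in A}c(P_t),\qquad c(S')\le c(S)+c(Z)-\sum_{t\in A}c(P_t^\circ).$$

So $\Phi$ drops by at least $w(A)-3c(Z)>\Phi(S)/(3qn)$. Since $\Phi$ is a nonnegative integer, there are $O(qn\log(2+c(L)))$ iterations.

Every link of $S$ contributes at least twice its cost to $w(T)$. At termination, Proposition 5 therefore gives

$$2\big(1-\tfrac1q\big)c(S)-3\big(1+\tfrac4q\big)\mathrm{OPT}\le\frac{c(S)}q .$$

Hence $c(S)\le\frac{3q+12}{2q-3}\,\mathrm{OPT}$. This is at most $(3/2+\varepsilon)\mathrm{OPT}$ for a suitable $q=O(1/\varepsilon)$. ∎

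## 5. A Borchers–Du theorem for Steiner minimum cuts

Let $V(K)$ be the set of endpoints of a link set $K$. Call $K$ **cohesive** if it covers every cut that splits $V(K)$.

**Proposition 6.** For fixed $q$, one can compute in polynomial time a list $\mathcal K$ of cohesive link sets with the following property. Some sublist $\mathcal K^*$ has total cost at most $(1+4/q)\mathrm{OPT}$, and every trace is covered by a single member of $\mathcal K^*$.

We first prove this without cohesiveness, which is added in Section 5.3.

### 5.1 Paths and connectors

Put $\emptyset^-=\emptyset$. Consider a tuple $(t,e,e',I,I')$, where $t\in T$, $e$ is a link or $\{t\}$, $e'$ is a link, $I$ is a trace or $\emptyset$, and $I'$ is a trace. Its **connector** is a fixed cheapest set of links, all contained in $I'^+\setminus I^-$, that covers every cut containing $\{t\}\cup e$ and disjoint from $e'$. There are polynomially many tuples, and Fact 2 computes all connectors that exist.

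For the analysis, apply Lemma 4 to an optimal solution, with $A=T$ and $\tau=r$. This gives an order $\pi$ and subsets $P_t$ of that solution with $\sum_tc(P_t)\le2\,\mathrm{OPT}$. We ignore terminals with $\mathcal F^\pi_t=\emptyset$.

Fix $t$, and let $M_t$ be the largest cut in $\mathcal F_t^\pi$. For $e\subseteq M_t$, let $\mathrm{cl}(e)$ be the smallest cut containing $\{t\}\cup e$. Put $e_0=\{t\}$. There is a sequence $e_1,\dots,e_m\in P_t$ with

$$e_1,\dots,e_{m-1}\subseteq M_t,\qquad e_m\not\subseteq M_t,\qquad e_i\cap\mathrm{cl}(e_{i-1})\ne\emptyset\quad(1\le i\le m).$$

Otherwise, the union of $\mathrm{cl}(e)$ over all $e$ reachable from $e_0$ in this way would be a cut in $\mathcal F_t^\pi$ not covered by $P_t$.

Take a shortest such sequence and call it the *path of $t$*. Put $W_i=\bigcup_{l<i}\mathrm{cl}(e_l)$ and $I_i=W_i\cap R$. Then $W_0=\emptyset$, and $W_1\subseteq\dots\subseteq W_m\subseteq M_t$ are cuts containing $t$. Since the sequence is shortest,

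$$e_l\subseteq W_i\ \text{ for }l<i,\qquad e_l\cap W_i=\emptyset\ \text{ for }l>i. \tag{1}$$

For $0\le i<j\le m$, let $Q_{ij}$ be the connector of $(t,e_i,e_j,I_i,I_j)$. The links $e_{i+1},\dots,e_{j-1}$ lie in $I_j^+\setminus I_i^-$ by (1). A cut that contains $\{t\}\cup e_i$ and is not covered by them contains each of them in turn, and so meets $e_j$. Hence $Q_{ij}$ exists and

$$c(Q_{ij})\le c(e_{i+1})+\dots+c(e_{j-1}). \tag{2}$$

**Lemma 7.** Let $C$ be a cut with trace $B$. In (Up) and (Down), assume that $C$ is not covered by $Q_{ij}$ and splits neither $e_i$ nor $e_j$.

- **(Up)** If $t\in B$ or $B\cap I_i\ne\emptyset$, then $e_i\subseteq C$ implies $e_j\subseteq C$.
- **(Down)** If $t\notin B$ and $B\not\subseteq I_j$, then $e_j\subseteq C$ implies $e_i\subseteq C$.
- **(End)** If $B\subseteq M_t$, then $e_m\not\subseteq C$.

*Proof.* (Up) Let $C'=C$ if $t\in B$, and $C'=C\cup I_i^-$ otherwise. Then $C'$ is a cut containing $\{t\}\cup e_i$. It is not covered by $Q_{ij}$, whose links avoid $I_i^-$. So $C'$ meets $e_j$. By (1), $C$ meets $e_j$, and hence contains it.

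(Down) Suppose $e_j\subseteq C$ and $e_i\cap C=\emptyset$. By (U2), $I_j^+\setminus C$ is a cut. It contains $\{t\}\cup e_i$ and avoids $e_j$. It is not covered by $Q_{ij}$, whose links lie in $I_j^+$. This contradicts the definition of $Q_{ij}$.

(End) By (U1), $C\cup M_t\in\mathcal F_t^\pi$, so $C\subseteq M_t$. ∎

For $1\le j\le m$, the **tie** of $t$ to $e_j$ is $Q_{0j}\cup\{e_j\}\cup Q_{jm}\cup\{e_m\}$, where $Q_{mm}=\emptyset$. By (2) it costs at most $c(P_t)$. Every cut $C$ not covered by this tie satisfies

$$e_j\subseteq C\iff t\in C. \tag{3}$$

Indeed, if $t\in C$, apply (Up). Suppose $t\notin C$ and $e_j\subseteq C$, and let $B$ be the trace of $C$. If $B\not\subseteq I_j$, then (Down) gives $t\in C$. If $B\subseteq I_j$, then $e_m\subseteq C$, by (Up) or because $j=m$. This contradicts (End).

### 5.2 Cutting a forest into small pieces

Go through the terminals in the order $\pi$, and consider the path $e_1,\dots,e_m$ of $t$.

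- If one of its links is already owned, let $e_j$ be the first such link. We say that $t$ is *attached* at $e_j$, and $t$ *owns* $e_1,\dots,e_{j-1}$.
- Otherwise $t$ owns its whole path, and we put $j=m$.

In both cases create a node $y_t$ with label $\{t\}$ and a node $x_t$ with label $e_j$.

The *branch* of $t$ is a path from $y_t$ up to $x_t$. Its inner nodes are the nodes $x_s$ such that $s$ is attached at a link owned by $t$. They are sorted by the positions of their labels on the path of $t$, with equal labels in any order. A branch edge between labels $e_i$ and $e_j$ carries the connector $Q_{ij}$ of $t$ if $i<j$, and carries $\emptyset$ if $i=j$.

The branches form a rooted forest. Its leaves are the nodes $y_t$. Its roots are the nodes $x_t$ of unattached terminals, and each root has one child. Every other node has two children. The nodes labelled by a given link form a subpath of the branch of its owner.

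By (2), each carried connector can be charged to owned links that label no node, and no link is charged twice. So all carried connectors, together with one copy of each link used as a label, cost at most $\mathrm{OPT}$.

We now cut by levels, as in [BD]. For a residue $\rho$ modulo $q$, call a non-root node $x_t$ a *hub* if its depth is congruent to $\rho$. Choose $\rho$ so that

$$\sum_{x_t\text{ hub}}c(P_t)\le 2\,\mathrm{OPT}/q.$$

Split the forest at the hubs. Each hub becomes a leaf of one *piece* and the root of another. Every piece has height at most $q$.

The *bundle* of a piece is the union of the connectors on its edges, the links labelling its nodes, and, for each of its hubs $x_t$, the tie of $t$ to the label of $x_t$. A bundle is thus a union of $O(2^q)$ connectors and single links. **The algorithm lists all such unions.** For fixed $q$, this list has polynomial size.

**Cost.** If a link labels no hub, all nodes with that label lie in one piece. If it labels a hub, then every piece with a node of that label has a hub of that label, whose tie contains the link. Each hub lies in two pieces. So the bundles cost at most $(1+4/q)\mathrm{OPT}$ in total.

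**Every trace is covered by one bundle.** Suppose this fails for a trace $B$. For each piece, choose a cut with trace $B$ that its bundle does not cover. Call a node *inside* if its label is contained in the cut chosen for its piece. This is well defined: by (3), a hub $x_s$ is inside in either of its pieces exactly when $s\in B$. The implications of Lemma 7 therefore hold for being inside, along every edge of the forest.

Assign each node to the branch containing it, except that $x_s$, for attached $s$, is assigned only to the branch of the owner of its label. That owner precedes $s$.

Let $t$ be the first terminal of $B$. Then $y_t$ is inside. Let $s$ be the first terminal whose branch is assigned an inside node, so $s=t$ or $s$ precedes $t$. Let this node have label $e_i$, in the notation of the path of $s$. We claim that $x_s$ is inside and $B\subseteq M_s$.

- If $s=t$, then (Up) applies along the whole branch, and $B\subseteq M_t$.
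- If $s\ne t$, then $s\notin B$, so $y_s$ is not inside. If $B\not\subseteq I_i$, repeated use of (Down) would make $y_s$ inside. Hence $B\subseteq I_i\subseteq M_s$, and (Up) applies from our node up to $x_s$.

If $s$ is attached, the claim contradicts the choice of $s$. If $s$ is unattached, it contradicts (End).

### 5.3 Cohesiveness

**Lemma 8.** An inclusion-minimal link set $Q$ covering a trace $B$ is cohesive.

*Proof.* Suppose a cut $C$, with trace $B'$, splits $V(Q)$ and is not covered by $Q$. Then there are $e,e'\in Q$ with $e\subseteq C$ and $e'\cap C=\emptyset$. By minimality there are cuts $W,W'$ with trace $B$ that are covered, within $Q$, only by $e$ and only by $e'$ respectively. Then $Q$ covers none of the sets

$$W\setminus C,\qquad W\cup C,\qquad W'\cap C,\qquad (W\setminus C)\cup(W'\cap C).$$

We show that one of them is a cut with trace $B$, which is a contradiction. If $B\cap B'=\emptyset$, take the first. If $B'\subseteq B$, take the second. If $B\subseteq B'$, take the third.

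If $B$ and $B'$ overlap, then $W\setminus C$ and $W'\cap C$ are cuts. Each shares a terminal with the cut $W\cap W'$, which is contained in their union. By two applications of (U1), the fourth set is a cut with trace $B$. ∎

The union of two cohesive sets with a common link is cohesive. For each listed set $K$ and each trace that it covers, compute a minimal subset of $K$ covering that trace, using Fact 2. Merge these subsets of $K$ as long as two share a link, and replace $K$ by the resulting sets. They are cohesive and pairwise disjoint, and each trace covered by $K$ is covered by one of them. This proves Proposition 6. ∎

## 6. A representation on a line

Let $\Omega$ be the set of multiples of $1/(2n+2)$ in $[0,n+1]$. It contains $R=\{0,\dots,n\}$. Intervals in this section are intervals of $\Omega$.

For a trace $B$, obtain $J_B$ by extending $[\min B,\max B]$ by $|B|/(2n+2)<1/2$ on each side. Also put $J_R=\Omega$ and $R^+=V$. Then:

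- $J_B\cap R=B$;
- if $B\subsetneq N$, where $N$ is a trace or $R$, then $J_B$ lies in $J_N$ and contains neither endpoint of $J_N$;
- disjoint traces have disjoint, non-adjacent intervals.

A **hyperlink** $h$ is a subset of $\Omega$ with at least two points, together with a link set $K(h)$. Its cost is $c(h)=c(K(h))$.

**Proposition 9.** For fixed $q$, one can compute in polynomial time a list $\mathcal H$ of hyperlinks such that:

- **(H1)** If $J_B$ splits $h\in\mathcal H$, then $K(h)$ covers the trace $B$.
- **(H2)** There is $\mathcal H^*\subseteq\mathcal H$ of total cost at most $(1+4/q)\mathrm{OPT}$ such that every interval that meets $T$ and avoids $r$ splits a member of $\mathcal H^*$.

*Proof.* Let $N$ be a trace or $R$, and let $\mathcal O$ be a family of traces properly contained in $N$. Define

$$\langle N,\mathcal O\rangle=J_N\setminus\bigcup_{B\in\mathcal O}J_B .$$

This set contains both endpoints of $J_N$. It has three further properties. In (b) and (c), $J$ is an interval avoiding $r$ with $X=J\cap R\ne\emptyset$.

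**(a)** If $J_B$ splits $\langle N,\mathcal O\rangle$, then either $B$ overlaps $N$, or $B\subsetneq N$ and $B\notin\mathcal O$.

**(b)** If $X$ overlaps $N$, then $J$ splits $\langle N,\mathcal O\rangle$.

**(c)** Suppose $X\subsetneq N$, no member of $\mathcal O$ contains $X$, and the maximal members of $\mathcal O$ are pairwise disjoint. Then $J$ splits $\langle N,\mathcal O\rangle$.

Property (a) is immediate. In (b) and (c), $J$ misses a terminal of $N$, and hence an endpoint of $J_N$. In (b), it contains the other endpoint. In (c), the intervals of the maximal members of $\mathcal O$ are pairwise non-adjacent, and none contains $J\cap J_N$. So their union does not contain $J\cap J_N$.

**Hyperlinks for $\mathcal K$.** Let $K\in\mathcal K$ and $Y=V(K)$. Since $K$ is cohesive,

$$K\text{ covers the trace }B\iff Y\cap B^-\ne\emptyset\ \text{ and }\ Y\not\subseteq B^+. \tag{4}$$

Among the traces and $R$, choose an inclusion-minimal $N$ with $Y\subseteq N^+$. Let $\mathcal O$ consist of the traces $B\subsetneq N$ with $Y\cap B^-=\emptyset$. Add $h_K=\langle N,\mathcal O\rangle$ to $\mathcal H$, with link set $K$.

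We check (H1) using (a). If $B\subsetneq N$ and $B\notin\mathcal O$, then (4) and the minimality of $N$ show that $K$ covers the trace $B$. Suppose that $B$ overlaps $N$ and $K$ does not cover the trace $B$. By (4), $Y$ lies in $N^+\cap B^+$ or in $N^+\setminus B^-$. Both are cuts with traces properly contained in $N$, contradicting minimality.

Next suppose that $K$ covers the trace $B$. We claim that every interval $J$ with $J\cap R=B$ splits $h_K$. By (4), (T1) and (T2), $B$ meets $N$ and does not contain $N$. If $B$ overlaps $N$, apply (b).

Otherwise $B\subsetneq N$. By (T1), no member of $\mathcal O$ contains $B$. If $B_1,B_2\in\mathcal O$ intersect, then $B_1^-\cup B_2^-$ is a cut avoiding $Y$. By (T1), its trace $B_1\cup B_2$ does not contain $B$. So this trace differs from $N$ and belongs to $\mathcal O$. Hence the maximal members of $\mathcal O$ are disjoint, and (c) applies.

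**Free hyperlinks.** Let $N$ be a block or a set $N_z$, and let $\mathcal O$ consist of all traces properly contained in $N$. Add $\langle N,\mathcal O\rangle$ to $\mathcal H$, with the empty link set. By (a), no $J_B$ splits it, so (H1) holds.

Let $J$ be an interval avoiding $r$ such that $X=J\cap R$ is nonempty and not a trace. We claim that $J$ splits a free hyperlink. If $X$ overlaps a block or a set $N_z$, apply (b).

Otherwise take a lowest node $z$ with $X\subseteq N_z$. Then $X\ne N_z$. If $X$ lay in a block at $z$, it would be a union of consecutive sets $N_{z_i}$, and hence a trace. So $X$ lies in no block at $z$. These blocks are therefore the maximal traces properly contained in $N_z$. They are disjoint, so (c) applies with $N=N_z$.

The two claims show that the free hyperlinks and $\{h_K:K\in\mathcal K^*\}$ together satisfy (H2). ∎

## 7. Finding a move

The **span** of a nonempty set $Y\subseteq\Omega$ is the real interval $[\min Y,\max Y]$. Two sets **interlace** if each has a point in the span of the other. In particular, sets with overlapping spans interlace. A family $\mathcal X$ of hyperlinks is **connected** if its interlacement graph is connected. The span of $\mathcal X$ is the span of $\bigcup\mathcal X$.

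A **chain** is a connected family in which each point lies in the spans of at most two members. Chains play the role of the festoons of [TZ2].

**Lemma 10.** Let $\mathcal X$ and $\mathcal X'$ be connected families.

1. An interval that splits $\bigcup\mathcal X$ splits a member of $\mathcal X$.
2. If $\bigcup\mathcal X$ and $\bigcup\mathcal X'$ interlace, then $\mathcal X\cup\mathcal X'$ is connected.
3. $\mathcal X$ contains a chain with the same span.

*Proof.* (1) A set inside an interval cannot interlace a set disjoint from that interval.

(2) Suppose a set $Y$ interlaces no member of $\mathcal X$. Then each member either avoids the span of $Y$ or lies strictly between two consecutive points of $Y$. By (1), the same alternative holds for $\bigcup\mathcal X$, so $Y$ does not interlace $\bigcup\mathcal X$. Use this twice: $\bigcup\mathcal X'$ interlaces some $h\in\mathcal X$, and $h$ interlaces some member of $\mathcal X'$.

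(3) The spans of the members cover the span of $\mathcal X$. Take a minimal subfamily with this property, sorted from left to right. Consecutive spans overlap, and non-consecutive spans are disjoint. ∎

A *hierarchy* on an interval of $\Omega$ is obtained by dividing it into two intervals, and continuing recursively down to singletons. A family is **$\alpha$-thin** if there is a hierarchy on $\Omega$ in which every interval splits at most $\alpha$ members.

**Lemma 11.** Given $\pi$ and $w$, one can partition $\mathcal H^*$ into connected $4q$-thin families and discard terminals of total weight at most $w(T)/q$, so that the following holds. For each remaining $t\in T$, some part $\mathcal X$ has $t\in\bigcup\mathcal X$ and has a terminal preceding $t$ in its span.

*Proof.* **Chains.** Repeatedly choose a connected component of the remaining hyperlinks with inclusion-maximal span, and remove from it a chain with that span. This partitions $\mathcal H^*$ into chains $X_1,X_2,\dots$. By Lemma 10(2), spans of distinct components do not overlap. So for $i<j$, the span of $X_j$ is contained in, or disjoint from, the span of $X_i$.

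Say that $X_i$ *touches* $X_j$ if $i<j$ and $\bigcup X_i$ meets the span of $X_j$. Then the span of $X_i$ contains that of $X_j$, and $X_i\cup X_j$ is connected by Lemma 10(2). The *parent* of a chain is the last chain that touches it, if there is one. Any other chain touching it also touches its parent. By induction, every chain touching $X_j$ is an ancestor of $X_j$.

The span of a parentless chain splits no member of $\mathcal H^*$. By (H2), if that span meets $T$, it contains $r$.

**Coloured arcs.** Let $t\in T$. By (H2) applied to $\{t\}$, some chain $X^0$ has $t\in\bigcup X^0$. Follow parents $X^0,X^1,\dots,X^p$ up to the first chain whose span contains a terminal preceding $t$. Such a chain exists by the previous paragraph. Take a shortest subsequence from $X^0$ to $X^p$ in which each term is touched by the next. Join consecutive terms by arcs of *colour* $t$.

For $i<p$, the first terminal in the span of $X^i$ is $t$. Hence every chain has at most one outgoing arc, and a chain skipped by an arc has none.

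For a colour $t$, let its *level* be the number of colours on the maximal directed path starting at its chain $X^p$. Along any directed path, the arcs of each colour are consecutive, and successive colours have consecutive levels. Choose a residue class of levels modulo $q$ whose terminals have weight at most $w(T)/q$. Discard these terminals and delete their arcs. Every directed path now has at most $q-1$ colours.

The remaining arcs partition the chains into in-trees, which we call *groups*. The hyperlinks of each group form one part, and this part is connected. For each remaining terminal, $X^0$ and $X^p$ lie in the same group, as required.

**A chain $X$ is touched by at most $q-1$ chains of its group.** Let $X'$ be such a chain. It is an ancestor of $X$, and the sink of the group is $X'$ or an ancestor of $X'$. So the directed path from $X$ to the sink either visits or skips $X'$. It cannot skip $X'$, since $X'$ would then be a second sink.

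Let $t$ be the colour of the arc by which this path enters $X'$, and let $U$ be the tail of the first arc of colour $t$ on the path. The span of $U$ contains that of $X$, so $X'$ touches $U$. As the subsequence for $t$ was shortest, $X'$ directly follows $U$. Thus each colour on the path accounts for at most one $X'$.

**Thinness.** Fix a group. The spans of its chains (restricted to $\Omega$), the singletons and $\Omega$ form a laminar family. For each non-singleton member $I$, with children $I_1,\dots,I_m$ from left to right, add the intervals $I_1\cup\dots\cup I_j$. This gives a hierarchy. Each of its intervals $J\neq\Omega$ is a union of children of some member $I$.

Suppose $J$ splits a hyperlink in a chain $X'$ of the group. The span of $X'$ meets $I$ and lies in no child of $I$, so it contains $I$. In particular, $I$ is the span of a chain of the group, even if $I=\Omega$. Let $X$ be the last such chain. Then $X'$ equals or touches $X$, which leaves at most $q$ choices for $X'$.

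A hyperlink split by $J$ has an endpoint of $J$ in its span. So each chain contributes at most four such hyperlinks, and $J$ splits at most $4q$ in total. ∎

**Lemma 12.** Fix $\alpha$. Given $h_0\in\mathcal H$ and weights $w'$ on $\Omega$, one can maximize $w'(\bigcup\mathcal X)-3c(\mathcal X)$ in polynomial time over the connected $\alpha$-thin families $\mathcal X\subseteq\mathcal H$ containing $h_0$.

*Proof.* For an interval $J$, call a member of a family a *boundary member* if it is $h_0$ or is not contained in $J$. Call $\mathcal X\subseteq\mathcal H$ a *$J$-family* if:

- all its members meet $J$, and $h_0\in\mathcal X$ whenever $h_0$ meets $J$;
- every connected component of $\mathcal X$ contains a boundary member;
- there is a hierarchy on $J$ in which every interval splits at most $\alpha$ members.

The $\Omega$-families are exactly the families in the statement. The *signature* of a $J$-family is its set of at most $\alpha+1$ boundary members, partitioned according to the components. Its *value* is $w'(J\cap\bigcup\mathcal X)-3c(\mathcal X)$. There are polynomially many signatures. We compute a best $J$-family for each signature, in order of increasing $|J|$.

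If $J$ is a singleton, a $J$-family has at most $\alpha$ members, so we enumerate.

Otherwise, consider a $J$-family whose hierarchy first divides $J$ into $J_1$ and $J_2$. Let $\mathcal X_i$ consist of its members meeting $J_i$. A hyperlink contained in $J_i$ interlaces only hyperlinks meeting $J_i$. Hence $\mathcal X_i$ is a $J_i$-family.

Conversely, take a $J_1$-family $\mathcal X_1$ and a $J_2$-family $\mathcal X_2$ that have the same members meeting both $J_1$ and $J_2$. These are boundary members of both families. Any interlacing pair in $\mathcal X_1\cup\mathcal X_2$ that is not contained in one $\mathcal X_i$ consists of a boundary member of each. So the two signatures determine whether the union is a $J$-family, and they determine its signature. Its value is the sum of the two values plus $3c(\mathcal X_1\cap\mathcal X_2)$, and this last term is also determined by the signatures.

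It therefore suffices to try all divisions of $J$ and all pairs of stored families. ∎

*Proof of Proposition 5.* Try every $\tau\in R$ and every $h_0\in\mathcal H$ whose span contains $\tau$. Let $w'$ equal $w$ on the terminals after $\tau$ in $\pi$, and zero elsewhere. Apply Lemma 12 with $\alpha=4q$ to obtain $\mathcal X$. Let $A$ consist of the terminals in $\bigcup\mathcal X$ that come after $\tau$, and let $Z=\bigcup_{h\in\mathcal X}K(h)$.

We check that $(\tau,A,Z)$ is a move. Let $B$ be the trace of a cut that meets $A$ and avoids $\tau$. The interval $J_B$ meets $\bigcup\mathcal X$. It does not contain $\bigcup\mathcal X$, because it misses $\tau$, which lies in the span of $h_0$. By Lemma 10(1), $J_B$ splits a member of $\mathcal X$. By (H1), $Z$ covers the trace $B$.

Moreover, $w(A)-3c(Z)\ge w'(\bigcup\mathcal X)-3c(\mathcal X)$. Return the best of these moves and the empty move $(r,\emptyset,\emptyset)$.

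For the guarantee, take the partition of Lemma 11 and assign each remaining terminal to a part as in that lemma. At most $n$ parts receive a terminal. For such a part, let $\tau$ be the first terminal in its span. Since the part is connected, $\tau$ lies in the span of one of its members $h_0$. All terminals assigned to the part come after $\tau$.

The part is therefore a candidate in the run for $(\tau,h_0)$, with value at least its assigned weight minus three times its cost. These values sum to at least

$$\big(1-\tfrac1q\big)w(T)-3\big(1+\tfrac4q\big)\mathrm{OPT}.$$

If this quantity is positive, some part attains at least a $1/n$ fraction of it. Otherwise the empty move suffices. This proves Proposition 5 and completes the proof of Theorem 1. ∎
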